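\documentclass[oneside,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newcommand{\ITM}{\mathrm{ITM}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Characterisation of Stability}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[A Short Proof of the Characterisation of Stability]{A Short Proof of the Characterisation of Stability for Interval Translation Maps}
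\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An \emph{interval translation map} ($\ITM$) cuts an interval into finitely many pieces and translates each piece within the interval, with overlaps allowed. Drach, Staresinic and van Strien characterised the stable $\ITM$s by two conditions, the \emph{Absence of Critical Connections} and \emph{Matching}. Their proof depends on a transversality theorem and a perturbation lemma established in a separate paper.

We give a short, self-contained proof that uses neither. Its main step is to sort the jumps of the indicator function of the attractor into cosets of the group generated by the translations.
\end{abstract}

\maketitle

\section{Introduction}

Let $I:=[0,1)$ and $r\ge 2$. The data of an \emph{interval translation map} ($\ITM$) on $r$ intervals are
\begin{itemize}
\item[--] points $0=\beta_0<\beta_1<\dots<\beta_r=1$, which cut $I$ into the intervals $I_s:=[\beta_{s-1},\beta_s)$;
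\item[--] numbers $\gamma_s\in[-\beta_{s-1},1-\beta_s]$, for $1\le s\le r$.
\end{itemize}
The map $T\colon I\to I$ sends $x\in I_s$ to $x+\gamma_s$. We call the points of $\B:=\{\beta_1,\dots,\beta_{r-1}\}$ its \emph{discontinuities}, even if two neighbouring translations agree. The parameters fill a convex polytope $\ITM(r)\subset\R^{2r-1}$ with non-empty interior. The sets $X_n:=T^n(I)$ decrease to the \emph{attractor}
\[
X=X(T):=\bigcap_{n\ge0}X_n,
\]
and $T$ is of \emph{finite type} if $X=X_n$ for some $n$.

Boshernitzan and Kornfeld \cite{BK} found a map that is not of finite type, and conjectured that such maps form a null set. This was confirmed for a two-parameter family by Bruin and Troubetzkoy \cite{BT}, and for $r=3$ by Volk \cite{Vol}. For arbitrary $r$, Drach, Staresinic and van Strien proved in the series \cite{DSSa,DSSb,DSSc}, which grew out of \cite{DSS}, that finite type holds on an open and dense set of parameters. Their proof goes through the following notion.

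\begin{definition}[Stable maps]
\label{def:stable}
A map $T$ is \emph{stable} if, as $\tilde T$ ranges over some neighbourhood $\mathcal U$ of $T$ in $\ITM(r)$,
\begin{enumerate}
\item the compact set $\overline X(\tilde T)\subset[0,1]$ varies continuously in the Hausdorff metric and stays homeomorphic to $\overline X(T)$;
\item the number of discontinuities of $\tilde T$ outside $\overline X(\tilde T)$ does not change.
\end{enumerate}
\end{definition}

The main theorem of \cite{DSSb} detects stability from the dynamics of $T$ alone. It involves the \emph{Absence of Critical Connections} (ACC), which forbids certain orbits joining discontinuities, and \emph{Matching}, which asks that the return maps to the components of $X$ be rotations. Both are defined in Section~\ref{sec:definitions}.

\begin{mtheorem}[\cite{DSSb}]
The stable maps in $\ITM(r)$ are exactly the finite type maps for which ACC and Matching hold.
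\end{mtheorem}

One point about the statement needs care. Two properties are recorded in \cite{DSSb} as consequences of the definitions and are then used in the proof: no discontinuity lies in $\partial X$, and the return map in the Matching condition interchanges its two intervals. In degenerate cases they do not follow, and the theorem is false without them (Example~\ref{ex:degenerate}). We therefore make them part of the definitions, and we prove that stable maps have them.

The purpose of this paper is to give a short proof of the theorem, valid on all of $\ITM(r)$ including its boundary. The proof in \cite{DSSb} relies on two consequences of the transversality theorem of \cite{DSSa}: a description of the linear relations among the itinerary vectors of a return map, and a perturbation lemma. We need neither, and we assume no earlier result on $\ITM$s. Two observations take their place.

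The first is the Splitting Lemma~\ref{lem:splitting}. For a finite type map with rationally independent parameters, the jumps of $\one_X$ in one coset of $\Z\gamma_1+\dots+\Z\gamma_r$ add up to the indicator function of an invariant set. Hence different discontinuities never interact inside $X$, and Matching follows from injectivity. The second is that the part of ACC concerning $I\setminus X$ is a statement about loops of the multivalued map obtained by closing the branches of $T$. A shortest loop visits each discontinuity at most once, so moving the discontinuities turns it into a periodic orbit, with no linear equations to solve.

Three ideas are retained from \cite{DSSb}: using a nearby rational map to obtain finite type, pulling back the separation of discontinuities from a nearby rationally independent map, and continuing a rotation together with a neighbourhood that it absorbs. Lemma~\ref{lem:finite-type} is a variant of a theorem of Schmeling and Troubetzkoy \cite{ST}. Closed branches are a standard device for piecewise translations, see for instance \cite{Tru}. The study of invariant densities through their jumps goes back to Parry \cite{Par} and is linked to matching in \cite{BCMP}, while our use of rational independence is in the spirit of the Sah--Arnoux--Fathi invariant \cite{Arn}.

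The paper is organised as follows. Section~\ref{sec:preliminaries} fixes notation and proves the basic facts about return maps. Section~\ref{sec:attractor} contains the criterion for finite type and the Splitting Lemma. Section~\ref{sec:definitions} defines ACC and Matching, and Section~\ref{sec:proof} proves the theorem.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Notation and conventions}

Closures, interiors and boundaries are taken in $\R$. A tilde marks an object attached to a perturbation $\tilde T$ of $T$. The \emph{itinerary} of a point is the sequence of intervals $I_s$ that its orbit visits.

A subset of $I$ is \emph{elementary} if it is a finite union of intervals $[a,b)$. Unions, intersections, differences and $T$-images of elementary sets are elementary, so every $X_n$ is elementary. An elementary set of length zero is empty, and distinct components of an elementary set have disjoint closures.

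As in \cite{DSSb}, each point $x$ has two sides, the \emph{signed points} $x^-$ and $x^+$, which are said to \emph{touch}. We write $x^+\in E$ if $[x,x+\epsilon)\subset E$ for some $\epsilon>0$, and $x^-\in E$ if $[x-\epsilon,x)\subset E$ for some $\epsilon>0$. For $x^\pm\in I_s$ we put $T(x^\pm):=(x+\gamma_s)^\pm$. If $E$ is elementary, the signed points of $T(E)$ are the images of those of $E$. The \emph{critical points} are the signed points $\beta^\pm$ with $\beta\in\B$. Since $T$ is a piecewise translation, the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item A periodic signed point has a one-sided neighbourhood of periodic points, so it belongs to~$X$.
\item If $x\in(0,1)\setminus\B$, then $T(x)\in(0,1)$ and $T(x^\pm)=T(x)^\pm$. Thus the two sides of a point of $(0,1)$ travel together until they land on $\B$.
\end{enumerate}

\subsection{Basic results and definitions}

In this subsection $T$ is of finite type, so $X$ is elementary and $T(X)=X$. Let $J=[x,y)$ be a component of $X$, and let $R_J$ be the first return map to $J$. The \emph{excursion} of a signed point $z\in J$ is its orbit $z,T(z),\dots$ up to, but excluding, its first return to $J$. A \emph{cut point} of $J$ is an interior point $a$ that lands on $\B$, possibly at time $0$, before returning to $J$. Touching signed points of $X$ lie in the same component, so by (P2) the excursions of both $a^-$ and $a^+$ then contain a critical point.

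The next lemma is standard (compare \cite[Section 2]{DSSa}).

\begin{lemma}
\label{lem:return}
In this setting:
\begin{enumerate}[label=(\alph*)]
\item $T$ is a bijection of $X$, and of the set of signed points of $X$.
\item No signed point occurs twice in one excursion, or in two different excursions from $J$.
\item The cut points divide $J$ into finitely many half-open intervals. The points of each of them return to $J$ at the same time and with the same itinerary, and $R_J$ is a bijection of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The elementary sets $T(X\cap I_s)$ cover $X$ and their lengths add up to that of $X$, so they are disjoint.

(b) Let $T^m(z)=T^n(z')$ be terms of the excursions of $z$ and $z'$, with $m\le n$. By (a), $T^{n-m}(z')=z\in J$, so $m=n$ and $z=z'$.

(c) By (b) there are finitely many cut points. Let $K$ be one of the resulting intervals. By Poincar\'e recurrence there is a least $p\ge1$ for which $T^p(K)$ meets $J$. No interior point of $K$ lands on $\B$ before time $p$, so $K$ moves as a whole for $p$ steps. The interval $T^p(K)\subset X$ meets $J$, and hence lies in $J$. Finally, $R_J$ is injective by (a) and (b), and it is onto because it preserves length.
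\end{proof}

We call $J$ \emph{dynamically non-trivial} if it has a cut point, and \emph{dynamically trivial} otherwise. In the trivial case $R_J$ is the identity, by (c).

\begin{lemma}
\label{lem:endpoint}
If $x^+$ is periodic and its orbit contains no critical point, then $x=0$ and $\gamma_1=0$. If the same holds for $y^-$, then $y=1$ and $\gamma_r=0$.
\end{lemma}

\begin{proof}
If $x>0$, then $x^-$ is periodic by (P2) and lies in $X$ by (P1), which is impossible as $J$ is a component. So $x=0$. If $\gamma_1\neq0$, then by (P2) the orbit of $T(0)$ stays in $(0,1)$, and $0^+$ is not periodic. The second statement is symmetric.
\end{proof}

\section{The attractor}
\label{sec:attractor}

Stability refers only to $\overline X$, so we first show how to recognise finite type from this set.

\begin{lemma}
\label{lem:finite-type}
If $\overline X$ is a finite union of non-degenerate closed intervals, then $T$ is of finite type.
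\end{lemma}

\begin{proof}
Remove from $\overline X$ the right endpoints of its components. The result $Y$ is the largest elementary subset of $\overline X$. The elementary set $Y\setminus X_n$ lies in the finite set $\overline{X_n}\setminus X_n$, so it is empty. Thus $Y\subset X$, and $T(Y)\subset Y$ by maximality. By (P1), $Y$ contains all periodic signed points.

The elementary sets $Z_n:=X_n\setminus Y$ decrease and satisfy $Z_{n+1}\subset T(Z_n)$. Suppose that none of them is empty. Then their closures have a common point, and one of its two sides, $z_0$, lies in every $Z_n$. It has a preimage in each $Z_n$ and at most $r$ preimages in all, so some preimage $z_1$ lies in every $Z_n$. Repeating this gives a backward orbit $z_0,z_1,\dots$ outside $Y$. Its terms are not periodic, so they are distinct. Hence the underlying points $x_k$ avoid the finite set $\B\cup\{0,1\}\cup\partial Y$ for all large $k$. For these $k$ we have $x_k\notin\overline Y=\overline X$. But also $T(x_{k+1})=x_k$ for all large $k$, so $x_k\in X$, a contradiction. Therefore $X_n=Y=X$ for some $n$.
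\end{proof}

\begin{definition}[Splitting]
A finite type map \emph{splits} if the components of $X$ can be divided into classes so that the union $Y$ of each class satisfies $T(Y)\subset Y$ and $\#(\overline Y\cap\B)\le1$.
\end{definition}

\begin{lemma}[Splitting Lemma]
\label{lem:splitting}
If $T$ is of finite type and $\beta_1,\dots,\beta_{r-1},\gamma_1,\dots,\gamma_r$ are rationally independent, then $T$ splits.
\end{lemma}

\begin{proof}
Fix a coset $C\subset\R$ of $G:=\Z\gamma_1+\dots+\Z\gamma_r$, and let $Y$ be the union of the components of $X$ whose left endpoint is in $C$. We show that $T(Y)\subset Y$ and $\overline Y\cap\B\subset C$. This suffices, since distinct discontinuities lie in distinct cosets.

For a step function $f=\sum_z c_z\one_{[z,\infty)}$ with finitely many jumps, put $f^C:=\sum_{z\in C}c_z\one_{[z,\infty)}$. This operation is linear and commutes with translation by elements of $G$. Let $g:=(\one_X)^C$ and $g_s:=(\one_{X\cap I_s})^C$. The sets $X\cap I_s$ partition $X$, and by Lemma~\ref{lem:return}(a) so do their images. Hence
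\begin{equation}
\label{eq:balance}
\sum_{s=1}^r g_s(x)=g(x)=\sum_{s=1}^r g_s(x-\gamma_s)\qquad\text{for all }x\in\R.
\end{equation}
The function $g_s$ vanishes to the left of $I_s$ and equals some integer $n_s$ on $[\beta_s,\infty)$. Integrating the difference of the two sums in \eqref{eq:balance} gives
\[
0=\sum_{s=1}^r\int_\R\bigl(g_s(x)-g_s(x-\gamma_s)\bigr)\,dx=\sum_{s=1}^r n_s\gamma_s .
\]
By independence, every $n_s$ is zero. So $g_s$ vanishes outside $I_s$, and \eqref{eq:balance} shows that $g$ vanishes outside $I$ and that
\begin{equation}
\label{eq:invariant}
g_s=g\,\one_{I_s},\qquad g(x)=\sum_{z\in T^{-1}(x)}g(z).
\end{equation}

In particular, the set $\{g\ne0\}$ is contained in its own image, and therefore in $X$. As $g$ jumps only on $\partial X$, its value on a component of $X$ is its jump at the left endpoint. That is, $g=\one_Y$. Now \eqref{eq:invariant} gives $g(T(z))\ge g(z)$, so $T(Y)\subset Y$. Finally, if $\beta_i\in\overline Y\cap\B$, then $g_i=\one_{Y\cap I_i}$ or $g_{i+1}=\one_{Y\cap I_{i+1}}$ jumps at $\beta_i$, so $\beta_i\in C$.
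\end{proof}

\section{Stability, ACC and Matching}
\label{sec:definitions}

\subsection{Definitions and examples}

The following notions come from \cite[Section 4]{DSSb}. A critical point $c$ is a \emph{ghost preimage} of a critical point $c'$ if $T^n(c)$ touches $c'$ for some $n\ge1$. By a \emph{ghost cycle} we mean a sequence of critical points $c_0,c_1,\dots,c_k=c_0$, with $k\ge1$, each of which is a ghost preimage of the next. In the language of \cite{DSSb}, a critical point lies on a ghost cycle exactly when it reappears in its own ghost tree.

\begin{definition}[Absence of Critical Connections (ACC)]
\label{def:acc}
For a finite type map, ACC consists of three conditions.
\begin{enumerate}[label=(A\arabic*)]
\item Each excursion from a component of $X$ contains at most one critical point.
\item If $[x,y)$ is a dynamically non-trivial component, the excursions of $x^+$ and $y^-$ contain no critical point. \emph{Moreover, $\B\cap\partial X=\emptyset$.}
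\item No critical point outside $X$ lies on a ghost cycle.
\end{enumerate}
\end{definition}

\begin{definition}[Matching]
\label{def:matching}
A finite type map satisfies Matching if each dynamically non-trivial component $J=[x,y)$ has just one cut point $a$, \emph{and $R_J$ interchanges $[x,a)$ and $[a,y)$.}
\end{definition}

The two clauses in italics are those that \cite{DSSb} states just after the definitions, as consequences. Neither can be left out.

\begin{example}
\label{ex:degenerate}
Let $(\beta_1,\beta_2)=(\frac13,\frac23)$ and $(\gamma_1,\gamma_2,\gamma_3)=(\frac14,0,-\frac14)$. Then $X=X_2=[\frac13,\frac23)$ is dynamically trivial, and $\beta_1^-$ and $\beta_2^+$ are mapped to non-critical fixed points. So everything in the two definitions holds except the first italic clause. The map is not stable, since for small $\gamma_2=\epsilon>0$ the attractor is $[\frac5{12},\frac23+\epsilon)$.

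Similarly, the identity in $\ITM(2)$ satisfies everything except the second italic clause. It is not stable, since $(\gamma_1,\gamma_2)=(\epsilon,-\epsilon)$ gives the attractor $[\beta_1-\epsilon,\beta_1+\epsilon)$.
\end{example}

\subsection{Paths and loops}

A \emph{path} of length $n\ge1$ is a sequence $x_0,\dots,x_n$ in $[0,1]$, together with a choice of \emph{branches} $s_0,\dots,s_{n-1}$, such that
\[
x_j\in\overline{I_{s_j}}\quad\text{and}\quad x_{j+1}=x_j+\gamma_{s_j}\qquad\text{for }0\le j<n.
\]
It is a \emph{loop} if $x_n=x_0$. The orbit of a signed point traces a path, and a path has a choice of branch only at the points of $\B$.

\begin{lemma}
\label{lem:paths}
Let $T$ be of finite type with $\B\cap\partial X=\emptyset$.
\begin{enumerate}[label=(\alph*)]
\item If A3 fails, then some loop starts at a point outside $\overline X$.
\item If A3 holds, then there is an $M$ such that every path of length $M$ meets $\overline X$.
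\end{enumerate}
\end{lemma}

\begin{proof}
(a) The orbit segments along a ghost cycle join up to form a loop. A discontinuity with one side outside $X$ is not in $\overline X$, because it is not in $\partial X$.

(b) Let $X=X_N$ with $N\ge1$, and suppose that a path of length $M:=rN$ misses $\overline X$. While it avoids $\B$, the path follows the orbit of a signed point, and $T^N$ maps every signed point into $X$. So each of the blocks $x_{kN},\dots,x_{kN+N-1}$, for $0\le k<r$, meets $\B$. Some discontinuity is therefore visited twice, which gives a loop outside $\overline X$ that meets $\B$.

Go round this loop indefinitely, and label each visit to a discontinuity $\beta_i$ by $\beta_i^-$ or $\beta_i^+$ according to whether the branch taken is $i$ or $i+1$. No label is in $X$. After a visit labelled $c$ there is a visit of the opposite sign, since otherwise $c$ would be periodic, contrary to (P1). The loop follows the orbit of $c$ up to the first such visit, so $c$ is a ghost preimage of the label of that visit. As there are finitely many labels, they contain a ghost cycle, contrary to A3.
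\end{proof}

\section{Characterisation of Stability}
\label{sec:proof}

\subsection{Overview of the proof}

A stable map inherits a splitting from its rationally independent perturbations (Proposition~\ref{prop:stable-splits}). The splitting gives A1, A2 and Matching (Proposition~\ref{prop:splits-matching}), and turning a loop into a periodic orbit gives A3 (Proposition~\ref{prop:a3}). These three statements prove one implication. For the other (Theorem~\ref{thm:converse}), we write $X$ as a union of towers over rotations, check that each tower persists, and use Lemma~\ref{lem:paths}(b) to show that the perturbed towers absorb every orbit.

\subsection{Stability implies A1, A2 and Matching}

\begin{proposition}
\label{prop:stable-splits}
A stable map $T$ is of finite type, splits, and has $\gamma_1\gamma_r\ne0$.
\end{proposition}

\begin{proof}
Let $\mathcal U$ be an open neighbourhood as in Definition~\ref{def:stable}.

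\emph{Finite type.} Some map in $\mathcal U$ has rational parameters, with common denominator $q$ say. Its sets $X_n$ are unions of intervals $[\frac kq,\frac{k+1}q)$, so they stabilise. By stability, there is an $m$ such that $\overline X(\tilde T)$ consists of $m$ disjoint non-degenerate intervals for every $\tilde T\in\mathcal U$. By Lemma~\ref{lem:finite-type}, all maps in $\mathcal U$ are of finite type.

\emph{Splitting.} Take small disjoint neighbourhoods of the $m$ components of $\overline X$. For $\tilde T$ close to $T$ they cover $\tilde X$ and each meets $\tilde X$, so each contains exactly one component of $\tilde X$. Thus every component $J$ of $X$ has a continuation $\tilde J$, whose endpoints tend to those of $J$ as $\tilde T\to T$. For $\tilde T$ close enough to $T$ and all components $J,L$ of $X$, we have:
\begin{itemize}
\item If $T(J)$ meets $L$, then $\tilde T(\tilde J)$ meets $\tilde L$. Indeed, $T$ maps an interior point of some $J\cap I_s$ to an interior point of $L$, and this is an open condition.
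\item If a discontinuity $\beta$ is in the closure of $J$, then $\tilde\beta$ is in the closure of $\tilde J$. Indeed, the discontinuities outside $\overline X$ stay outside, so by Definition~\ref{def:stable}(2) the others stay inside.
\end{itemize}
Choose such a $\tilde T$ with rationally independent parameters. It splits by Lemma~\ref{lem:splitting}, and by the two properties above the corresponding classes of components of $X$ form a splitting of $T$.

\emph{The outer branches.} Suppose that $\gamma_1=0$. Multiplying all $\gamma_s$ by $1-\epsilon$, with $\epsilon>0$ small, gives a map $T'\in\mathcal U$ that fixes $0$ and maps $[\beta_1,1)$ into $[\epsilon\beta_1,1)$. Now raise its first translation from $0$ to any small $t>0$. The new map sends each $z$ to a point not less than $\min(z+t,\epsilon\beta_1)$, so its attractor lies in $[\epsilon\beta_1,1)$. As $0\in X(T')$, this contradicts the continuity of $\overline X$ at $T'$. The case $\gamma_r=0$ is symmetric.
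\end{proof}

\begin{proposition}
\label{prop:splits-matching}
A finite type map that splits and has $\gamma_1\gamma_r\neq0$ satisfies A1, A2 and Matching.
\end{proposition}

\begin{proof}
Let $J=[x,y)$ be a component of $X$, let $Y$ be the union of its class, and choose $\beta\in\B$ with $\overline Y\cap\B\subset\{\beta\}$. The only critical points that can be reached from $J$ are $\beta^-$ and $\beta^+$. By Lemma~\ref{lem:return}(b), each occurs at most once in all the excursions from $J$ together. Since $T$ preserves signs, A1 follows.

Suppose that $J$ has a cut point $a$. Then $\beta^\pm$ occurs in the excursion of $a^\pm$, so no other excursion contains a critical point. Hence $a$ is the only cut point, and the excursions of $x^+$ and $y^-$ are as required in A2. The bijection $R_J$ translates each of $[x,a)$ and $[a,y)$, so it either interchanges them or is the identity. Lemma~\ref{lem:endpoint} excludes the identity, which proves Matching.

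It remains to show that $x,y\notin\B$. Otherwise $\beta\in\{x,y\}$, so $x^+$ or $y^-$ is critical, and by the previous paragraph $J$ is dynamically trivial. Then $x^+$ and $y^-$ are periodic, and by Lemma~\ref{lem:endpoint} their orbits contain $\beta^+$ and $\beta^-$ respectively. So both sides of $\beta$ are in $X$, and $\beta$ cannot be an endpoint of $J$.
\end{proof}

\subsection{Stability implies A3}

\begin{proposition}
\label{prop:a3}
A stable map satisfies A3.
\end{proposition}

\begin{proof}
We already know that $T$ is of finite type and satisfies A2. If A3 fails, Lemma~\ref{lem:paths}(a) gives a loop starting at some $x_0\notin\overline X$. Take a shortest loop $x_0,\dots,x_n$ starting at $x_0$, so that $x_0,\dots,x_{n-1}$ are distinct. For small $\epsilon>0$ put $\beta_0':=0$, $\beta_r':=1+\epsilon$, and for $0<i<r$,
\[
\beta_i':=\begin{cases}
\beta_i+\epsilon&\text{if the loop visits $\beta_i$ and takes the branch $i$ there,}\\
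\beta_i&\text{otherwise.}
\end{cases}
\]
Define $S(z):=z+\gamma_s$ on $I_s':=[\beta_{s-1}',\beta_s')$. As $I_s'\subset[\beta_{s-1},\beta_s+\epsilon)$, the map $S$ sends $[0,1+\epsilon)$ into itself. Since no discontinuity is visited twice, $x_j\in I'_{s_j}$ for all $j<n$. So $x_0$ is periodic under $S$.

Rescaling $S$ to $I$ gives maps $T_\epsilon\in\ITM(r)$ with $x_0/(1+\epsilon)\in X(T_\epsilon)$ and $T_\epsilon\to T$ as $\epsilon\to0$. By continuity $x_0\in\overline X$, a contradiction.
\end{proof}

\subsection{ACC and Matching imply Stability}

\begin{theorem}
\label{thm:converse}
Every finite type map $T$ with ACC and Matching is stable.
\end{theorem}

\begin{proof}
\emph{Step 1: $X$ is a disjoint union of towers.} Let $\beta\in\B\cap\overline X$. By A2, $\beta$ is interior to a component $J=[x,y)$, and by Matching it is the only cut point of $J$. The intervals $J_-:=[x,\beta)$ and $J_+:=[\beta,y)$ return to $J$ at times $p_-$ and $p_+$, translated by
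\[
t_-:=y-\beta>0\qquad\text{and}\qquad t_+:=x-\beta<0 .
\]
For $0<n<p_\pm$ we call $F^n_\pm:=T^{p_\pm-n}(J_\pm)$ a \emph{floor}; it first enters $J$ after $n$ steps. The closure of a floor misses $\B$: this is Matching for its interior, A1 for the end coming from $\beta^\pm$, and A2 for the other end. The \emph{tower} $O_\beta$ is the union of the \emph{base} $J$ and the floors. It satisfies $T(O_\beta)=O_\beta$ and $O_\beta\cap\B=\{\beta\}$.

Suppose that a signed point $w\in X\setminus F^n_\pm$ touches an end of $F^n_\pm$. By (P2), it travels alongside this floor for $n$ steps, so it too first enters $J$ after $n$ steps. Then $w\in O_\beta$ by Lemma~\ref{lem:return}(a), and the only floor that can contain it is $F^n_\mp$. Consequently:
\begin{itemize}
\item[$(*)$] Each component of $X$ that meets $O_\beta$ is the base, a single floor, or a union $F^n_-\cup F^n_+$ of two floors with the same itinerary for $n$ steps.
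\end{itemize}
So towers are unions of components. If $O_\beta$ meets a tower $O_{\beta'}$, then by invariance it meets, and hence contains, the base of $O_{\beta'}$, which forces $\beta'=\beta$. Thus the towers are disjoint.

Suppose that some components lie in no tower. Their closures miss $\B$, and by Lemma~\ref{lem:return}(a) the map $T$ translates each of them into one of them. So one of them is translated into itself by an iterate of $T$, and consists of periodic points. By Lemma~\ref{lem:endpoint} it equals $I$, which is absurd as it misses $\B$. Hence the towers cover $X$.

\emph{Step 2: the towers persist.} Fix a tower as above. Choose $0<\delta<\min(t_-,-t_+)$ so that the floors are more than $3\delta$ away from $\B$, and $J$ is more than $3\delta$ away from $\B\setminus\{\beta\}$. Put $V_\beta:=(x-\delta,y+\delta)$, and let $\tilde T$ be close enough to $T$. Under $\tilde T$, a point $z\in V_\beta\cap I$ follows the itinerary of $J_-$ for $p_-$ steps if $z<\tilde\beta$, and that of $J_+$ for $p_+$ steps if $z\ge\tilde\beta$, because its intermediate iterates stay within $2\delta$ of the floors. It is thereby translated by $\tilde t_-$ or $\tilde t_+$, where $\tilde t_\pm$ is the sum of the $\tilde\gamma_s$ along the itinerary of $J_\pm$. Define
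\[
\tilde J_-:=[\tilde\beta+\tilde t_+,\tilde\beta),\qquad
\tilde J_+:=[\tilde\beta,\tilde\beta+\tilde t_-),\qquad
\tilde J:=\tilde J_-\cup\tilde J_+ .
\]
The ends of $\tilde J$ are iterates of $\tilde\beta^\pm$ and are close to those of $J$, so $\tilde J\subset V_\beta\cap I$. The two translations interchange $\tilde J_-$ and $\tilde J_+$. Since $\delta<|t_\pm|$, they also map the rest of $V_\beta\cap I$ into $\tilde J$.

Let $\tilde F^n_\pm:=\tilde T^{p_\pm-n}(\tilde J_\pm)$. If $F^n_-\cup F^n_+$ is a component of $X$, then by $(*)$ a single translation carries $\tilde F^n_-\cup\tilde F^n_+$ onto $\tilde J$, so this union is still an interval. Thus each component $L$ of $X$ continues to an interval $\tilde L$ whose endpoints depend continuously on $\tilde T$. The union $\tilde O$ of these intervals is the union of all the perturbed bases and floors, so $\tilde T(\tilde O)=\tilde O$.

\emph{Step 3: the towers absorb every orbit.} A path of $T$ that meets the closure of a floor has no choice of branch until it reaches the closure of the base. So by Lemma~\ref{lem:paths}(b) there is an $M'$ such that every path of length $M'$ meets the open set $V:=\bigcup_\beta V_\beta$. The same is true of every orbit segment $z,\dots,\tilde T^{M'}(z)$ once $\tilde T$ is close to $T$. Indeed, otherwise there would be segments avoiding $V$ for a sequence of maps tending to $T$. A subsequence of them with a common itinerary would converge to a path of $T$ avoiding $V$.

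By Step 2, some iterate of $\tilde T$ therefore maps $I$ into $\tilde O$. As $\tilde T(\tilde O)=\tilde O$, we conclude that
\[
X(\tilde T)=\tilde O=\bigcup_L\tilde L
\]
for all $\tilde T$ in a neighbourhood of $T$. If this neighbourhood is small, the intervals $\tilde L$ have disjoint closures, which gives Definition~\ref{def:stable}(1). The discontinuities in $\overline X$ remain in the bases, and the others remain outside $\overline X(\tilde T)$, which gives Definition~\ref{def:stable}(2).
\end{proof}

This completes the proof of the Characterisation of Stability. The argument also recovers the result of \cite{DSSc} that the unstable maps of finite type form a null set.

\begin{corollary}
A finite type map with rationally independent parameters is stable.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:splitting} and Proposition~\ref{prop:splits-matching} give A1, A2 and Matching. There are no loops, since the translations along a loop add up to zero. So A3 holds by Lemma~\ref{lem:paths}(a), and Theorem~\ref{thm:converse} applies.
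\end{proof}

\end{document}
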